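\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The genus of components of $A(x)-B(y)=0$]
{On the genus of irreducible components of algebraic curves $A(x)-B(y)=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary irreducible component of a curve $A(x)-B(y)=0$, where
$A,B\in\C(z)$, we determine the sum of its genus and its two degrees up to an
absolute constant factor. After superfluous common left factors are cancelled,
the answer depends only on the ramification of $A$ and $B$. It measures how far
they are from being coverings of one orbifold of non-negative Euler
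characteristic. Away from such pairs we obtain a converse to the Castelnuovo
inequality and a linear lower bound for the gonality. If both degrees of the
component are large and the Galois closures of $A$ and $B$ have genus at least
two, the estimate holds for the genus itself, with exactly one family of
exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be non-constant complex rational functions of degrees $n$ and
$m$. The genera of the irreducible components of the curve
$$\E_{A,B}:\ A(x)-B(y)=0$$
in $\C\P^1\times\C\P^1$ matter both in number theory and in the theory of
functional equations. Components of genus zero correspond to rational solutions
of
\begin{equation}\label{ritt} A\circ C=B\circ D,\end{equation}
and by the Faltings theorem only components of genus at most one can have
infinitely many points over a number field. For finer questions, such as the
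finiteness of the set of algebraic points of bounded degree, one needs to know
how large the genus actually is.

Most of the known results concern small genus. For polynomials we mention the
papers of Ritt \cite{ritt}, Bilu and Tichy \cite{bt}, and Avanzi and Zannier
\cite{az}, as well as the recent work \cite{bkn} on reducibility. For rational
functions, irreducible curves $\E_{A,B}$ of genus at most one and large degree
were studied by Kallal, Lipman, and Wang \cite{klw}. A general lower bound was
found by Pakovich \cite{p1}: if $\E_{A,B}$ is irreducible, then
\begin{equation}\label{pak} g(\E_{A,B})>\frac{m-84n+168}{84},\end{equation}
unless the Galois closure of $\C(z)/\C(A)$ has genus at most one. Functions $A$
with the last property will be called \emph{special}. In \cite{p2}, \cite{p3}
bounds of this kind were extended to components of reducible curves and fiber
products, under additional assumptions on $A$ (see also \cite{f2}). These bounds
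are informative only if $m$ is much larger than $n$, and even then they may be
far from the truth, since for generic $A$ and $B$ the genus equals $(n-1)(m-1)$.

The main difficulty lies in the reducible case. Fried's formula \cite{f1}
expresses the \emph{sum} of the Euler characteristics of the components through
the ramification of $A$ and $B$, but it does not tell how this sum is shared
among them. In this paper we show that the ramification nevertheless controls
each individual component.

Let $Z$ be an irreducible component of $\E_{A,B}$, and $g$ the genus of its
desingularization $\widetilde Z$. We regard $x$, $y$, and $t=A(x)=B(y)$ as
functions on $\widetilde Z$ and set
$$d_1=\deg x,\qquad d_2=\deg y,\qquad N=\deg t=nd_1=md_2.$$
Thus $d_1\le m$ and $d_2\le n$, with equalities if $\E_{A,B}$ is irreducible. Say
that $Z$ is \emph{essential} if $\C(x)\cap\C(y)=\C(t)$. An irreducible curve
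$\E_{A,B}$ is essential. In general, by the L\"uroth theorem, there are
decompositions $A=U\circ A_1$, $B=U\circ B_1$ such that $Z$ is an essential
component of $\E_{A_1,B_1}$. So nothing is lost by considering essential
components only.

By an \emph{orbifold} $\O$ we mean a function
$\nu:\C\P^1\to\mathbb N\cup\{\infty\}$ equal to $1$ outside a finite set. Its Euler
characteristic is $\chi(\O)=2-\sum_c(1-1/\nu(c))$. Define the \emph{defect} of $A$
with respect to $\O$ by
$$\delta(A,\O)=\sum_{z:\ \nu(A(z))<\infty}
\frac{\deg_zA-\gcd\big(\deg_zA,\nu(A(z))\big)}{\nu(A(z))}\,,$$
where $\deg_zA$ is the local degree. The defect vanishes exactly when $A$ is a
covering map from some orbifold onto $\O$. Set
$$\delta(A)=\min_{\chi(\O)\ge0}\delta(A,\O),\qquad
\delta(A,B)=\min_{\chi(\O)\ge0}
\left(\frac{\delta(A,\O)}{n}+\frac{\delta(B,\O)}{m}\right).$$
These numbers can be read off from the ramification of $A$ and $B$. We have
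$0\le\delta(A)\le 2n-2$, and $\delta(A)=0$ if and only if $A$ is special. Our main
result is the following statement.

\begin{theorem}\label{t1}
There exists an absolute constant $K$ such that for all non-constant rational
functions $A$, $B$ and every essential component of $\E_{A,B}$,
$$\frac{N\,\delta(A,B)}{K}-d_1-d_2\ \le\ g\ \le\ \frac{N\,\delta(A,B)}{2}+1 .$$
\end{theorem}

Thus $g+d_1+d_2$ and $N\delta(A,B)+d_1+d_2$ agree up to an absolute factor, with
no assumptions on degrees, monodromy groups, or decompositions of $A$ and $B$.
Since $N\ge d_1d_2$, we obtain in particular the inequality
$$g+d_1+d_2\ \ge\ \frac{\delta(A,B)}{K}\,d_1d_2,$$
which is a converse to the Castelnuovo inequality $g+d_1+d_2\le d_1d_2+1$.

The term $d_1+d_2$ cannot be omitted in general. However, for non-special
functions and large degrees only one family needs it.

\begin{theorem}\label{t2}
There exists an absolute constant $K'$ with the following property. Let $A$ and
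$B$ be non-special, and let $Z$ be an essential component of $\E_{A,B}$ with
$\min\{d_1,d_2\}\ge K'$. Then
$$g\ \ge\ \frac{N\,\delta(A,B)}{K'},$$
unless there are M\"obius transformations $\mu,\mu_1,\mu_2$, coprime integers
$a,b\ge1$, and $c\in\C^*$ such that
\begin{equation}\label{exc}
\mu\circ A\circ\mu_1=z^a(1-z)^b,\qquad \mu\circ B\circ\mu_2=c\,z^a(1-z)^b .
\end{equation}
\end{theorem}

The family \eqref{exc} is known from \cite{az}. Already the case $g=0$ of
Theorem \ref{t2} is of interest (cf.\ \cite{p4}). It says that if a solution of
\eqref{ritt} satisfies $\C(C,D)=\C(z)$ and $\C(C)\cap\C(D)=\C(A\circ C)$, and $C$,
$D$ have degrees at least $K'$, then one of $A$, $B$ is special or \eqref{exc}
holds.

Since Theorem \ref{t1} covers all values of the genus, it also gives bounds for
the degrees and the gonality of components.

\begin{theorem}\label{t3}
Every essential component $Z$ of $\E_{A,B}$ satisfies $d_2\ge\delta(A)/(2K)$. If
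$n\le m$, then the gonality of $\widetilde Z$ is at least $\delta(A)/(4K)$. If, in
addition, $A$ and $B$ are defined over a number field $k$, then $Z$ has only
finitely many points of degree less than $\delta(A)/(8K)$ over $k$.
\end{theorem}

For example, if $\delta(A)\ge\varepsilon n$, then for any $B$ the curve $\E_{A,B}$
has at most $2K/\varepsilon$ essential components, and for $m\ge n$ each of them has
gonality between $\varepsilon n/(4K)$ and $n$.

The principle that small genus forces almost uniform ramification goes back to
Do and Zieve. Neftin and Zieve \cite{nz} use it for the fiber square of a covering
with alternating or symmetric monodromy, where all pairs of distinct sheets take
part in the Riemann--Hurwitz formula. A general component involves only a sparse
set of pairs. We view this set as a connected edge-transitive graph, in which the
genus bounds the boundaries of the fixed point sets of branch cycles. If the graph
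grows fast, an isoperimetric inequality shows that these sets are almost empty or
almost full. If it grows slowly, then it is locally close to a line, and we get
the same conclusion by intersecting $\E_{A,A}$ and $\E_{B,B}$ with the diagonal.
The averaging argument behind the isoperimetric inequality is classical (see
\cite{bs}, \cite{cs}), and the dichotomy is inspired by the work of DeVos and
Mohar \cite{dm}. We prove everything we need about graphs, and we do not use the
classification of finite simple groups. The constant $K$ given by the proof is
effective but very large, and we do not compute $K'$.

The paper is organized as follows. In the second section we introduce the graph
of a component and relate the genus to the defects. In the third section we prove
the key estimate for fixed points of branch cycles. The next three sections
contain the proofs of Theorems \ref{t1}, \ref{t2}, and \ref{t3}. In the last section
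we consider examples.

\section{Components, graphs, and orbifolds}

Fix a point $t_0$ which is not a critical value of $A$ or $B$, and regard
$X=A^{-1}\{t_0\}$ and $Y=B^{-1}\{t_0\}$ as disjoint sets. The fundamental group of
the complement of the critical values acts on $X$ and $Y$. Let $G$ be its image in
$\mathrm{Sym}(X)\times\mathrm{Sym}(Y)$. For $c\in\C\P^1$ let $\sigma_c\in G$ be a
branch cycle at $c$, so that $\sigma_c=1$ for all but finitely many $c$.

Irreducible components of $\E_{A,B}$ correspond to orbits of $G$ on $X\times Y$. The
orbit $E$ corresponding to $Z$ is the fiber of $t:\widetilde Z\to\C\P^1$ over $t_0$,
so $|E|=N$. The cycles of $\sigma_c$ on $X$, $Y$, $E$ correspond to the preimages of
$c$ under $A$, $B$, $t$, and their lengths are the local degrees. Denote by
$\ell_c(\cdot)$ the length of the cycle containing a given element. For
$e=(i,j)\in E$ we have $\ell_c(e)=\lcm(\ell_c(i),\ell_c(j))$. The Riemann--Hurwitz
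formula for $t$, and the sum of the Riemann--Hurwitz formulas for $x$ and $y$, take
the form
\begin{align}
2g-2+2N&=\sum_c\sum_{e\in E}\Big(1-\frac1{\ell_c(e)}\Big),\label{rh1}\\
4g-4+2d_1+2d_2&=\sum_c\sum_{e=(i,j)\in E}
\Big(\frac1{\ell_c(i)}+\frac1{\ell_c(j)}-\frac2{\ell_c(e)}\Big).\label{rh2}
\end{align}

Let $\Gamma$ be the bipartite graph with vertex set $X\sqcup Y$ and edge set $E$.
Vertices in $X$ have valency $d_1$, vertices in $Y$ have valency $d_2$, and $G$ is
transitive on edges.

\begin{lemma}\label{conn}
If $Z$ is essential, then $\Gamma$ is connected.
\end{lemma}

\begin{proof}
The group $G$ is the Galois group of the Galois closure of $\C(x,y)/\C(t)$, and
$\C(x)$, $\C(y)$ are the fixed fields of the stabilizers $G_i$, $G_j$ of the ends of
some edge $(i,j)$. Since $\C(x)\cap\C(y)=\C(t)$, these stabilizers generate $G$. Both
preserve the connected component containing $(i,j)$. Hence so does $G$, and this
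component contains all the edges.
\end{proof}

Let us turn to orbifolds. Points with $\nu=\infty$ will be called \emph{cusps}. Say
that $\O$ is \emph{admissible} if $\chi(\O)\ge0$ and all finite values of $\nu$ are
at most $6$. If $\chi(\O)\ge0$ and $\nu$ takes a value $k\ge7$, then $\O$ has at most
two ramified points or has signature $(2,2,k)$. Therefore, replacing all values
$k\ge7$ by $\infty$, we obtain an admissible orbifold, and the defects do not
increase. For admissible $\O$ the numbers $\chi(\O)$ and $\delta(A,\O)$ lie in
$\frac1{60}\mathbb Z$, and a non-zero defect is at least $1/6$. In particular, the
minima defining $\delta(A)$ and $\delta(A,B)$ exist and are attained at admissible
orbifolds. Taking $\nu\equiv1$, we see that $\delta(A)\le 2n-2$ and $\delta(A,B)<4$.

Let $\O^A$ be the orbifold whose value $\nu^A(c)$ is the least common multiple of
the local degrees of $A$ over $c$. By \cite[Lemma 2.1]{p1}, the function $A$ is
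special if and only if $\chi(\O^A)\ge0$. The equality $\delta(A,\O)=0$ means that
$\nu^A(c)$ divides $\nu(c)$ whenever the latter is finite, and then
$\chi(\O^A)\ge\chi(\O)$. Hence $A$ is special if and only if $\delta(A)=0$.

For a given $\O$, denote by $\kappa(A)$, $\kappa(B)$, $\kappa(Z)$ the numbers of
preimages of the cusps under $A$, $B$, $t$. Further, set
$$\rho(A)=\sum_z\Big(1-\frac{\gcd(\deg_zA,\nu(A(z)))}{\nu(A(z))}\Big),\qquad
S(A)=\sum_{z:\ \deg_zA\neq\nu(A(z))}\deg_zA,$$
where both sums are restricted to points with $\nu(A(z))<\infty$.

\begin{lemma}\label{one}
For any orbifold $\O$,
\begin{equation}\label{rh3} n\chi(\O)+\kappa(A)+\rho(A)=\delta(A,\O)+2 .\end{equation}
If $\O$ is admissible, then $S(A)\le18(\delta(A,\O)+2)$.
\end{lemma}

\begin{proof}
The Riemann--Hurwitz formula gives
$n\chi(\O)-2=\sum_z(\deg_zA/\nu(A(z))-1)$, and the right side equals
$\delta(A,\O)-\rho(A)-\kappa(A)$. Now let $\O$ be admissible. A point where $\deg_zA$
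is a proper divisor of $\nu(A(z))$ contributes at most $3$ to $S(A)$ and at least
$1/2$ to $\rho(A)\le\delta(A,\O)+2$. A point where $\deg_zA$ does not divide
$\nu(A(z))$ contributes at least $\frac1{12}\deg_zA$ to $\delta(A,\O)$. This gives
the inequality.
\end{proof}

\begin{lemma}\label{gen}
For any component $Z$ and any orbifold $\O$,
$$2g-2+N\chi(\O)+\kappa(Z)=d_1\delta(A,\O)+d_2\delta(B,\O)-\varepsilon,$$
where $0\le\varepsilon\le2S(A)S(B)$.
\end{lemma}

\begin{proof}
By \eqref{rh1}, the left side equals $\sum_c\sum_e(1/\nu(c)-1/\ell_c(e))$, where $c$
runs over the points which are not cusps. Fix such a point, write $\nu=\nu(c)$, and
set
$$\omega(a)=\frac1\nu-\frac1{\lcm(a,\nu)}=\frac{a-\gcd(a,\nu)}{a\nu}.$$
The contribution of $c$ to $\delta(A,\O)$ is $\sum_{i\in X}\omega(\ell_c(i))$, and
similarly for $B$. Hence $\varepsilon$ is the sum, over all such $c$ and all
$(i,j)\in E$, of the numbers
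\begin{equation}\label{term}
\omega(a)+\omega(b)-\frac1\nu+\frac1{\lcm(a,b)},\qquad a=\ell_c(i),\quad b=\ell_c(j).
\end{equation}
Since $\omega(a)$ is the density of the set of integers divisible by $\nu$ but not by
$a$, we have $\omega(a)+\omega(b)\ge\omega(\lcm(a,b))\ge1/\nu-1/\lcm(a,b)$. So
\eqref{term} is non-negative. It is at most $2$, and it vanishes if $a=\nu$ or
$b=\nu$. Thus at most $S(A)S(B)$ terms are non-zero.
\end{proof}

\section{Fixed points of branch cycles}

In this section $Z$ is essential. Set $h=g+d_1+d_2$. Since
$g\le(d_1-1)(d_2-1)$, we have
\begin{equation}\label{cast} h\le 2d_1d_2 .\end{equation}
For $\tau\in G$ let $F(\tau)\subseteq E$ be the set of edges fixed by $\tau$, that is,
of edges with both ends fixed. Let $\partial(\tau)$ be the number of edges with
exactly one end fixed, and put
$$\psi(\tau)=\min\{|F(\tau)|,\ N-|F(\tau)|\}.$$
Our goal is the following estimate.

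\begin{proposition}\label{key}
There exists an absolute constant $K_0$ such that
$$\sum_c\psi(\sigma_c^u)\le K_0h,\qquad 1\le u\le6 .$$
\end{proposition}

First of all, observe that
\begin{equation}\label{bd}
\sum_c\partial(\sigma_c^u)\le48h,\qquad 1\le u\le 6 .
\end{equation}
Indeed, if an edge is counted in $\partial(\sigma_c^u)$, then the cycles containing
its ends have lengths $a$ and $b$ with $a\mid u$ and $b\nmid u$. Thus
$\lcm(a,b)\ge2a$, and the corresponding term in \eqref{rh2} is at least
$1/(2a)\ge1/12$. All terms in \eqref{rh2} are non-negative, and their sum is at most
$4h$.

Provide $E$ with the path metric in which distinct edges with a common end are at
distance one. By Lemma \ref{conn}, all distances are finite. Since $G$ acts
transitively by isometries, the cardinality $v(r)$ of a closed ball of radius $r$
does not depend on its center. For odd $s$ set $\beta(s)=v((s-1)/2)$. The edges at the
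$d_1$ neighbors of a vertex $i\in X$ lie within distance two of any edge at $i$, so
\begin{equation}\label{b5} \beta(5)\ge d_1d_2 .\end{equation}
If the diameter of $E$ is at least $(k-1)s$, then a geodesic of this length carries
$k$ points at mutual distances at least $s$, and the balls of radius $(s-1)/2$ around
them are disjoint. Looking from the midpoint of the geodesic, we obtain
\begin{equation}\label{mid}
\beta(ks)\ge k\beta(s)\qquad\text{if $k$ is odd and } \mathrm{diam}\,E\ge(k-1)s .
\end{equation}
Looking from its endpoint, and noting that $v(ks)=N$ if the diameter is smaller, we
obtain
\begin{equation}\label{end} v(ks)\ge\min\{N,\,k\beta(s)\}\qquad\text{for all }k\ge1 .
\end{equation}

\begin{lemma}\label{iso}
Let $\tau\in G$. The number of pairs $(e,e')$ with $e\in F(\tau)$, $e'\notin F(\tau)$,
and $\dist(e,e')\le r$ is at most $r\,v(r)\,\partial(\tau)$. Furthermore, for every
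odd $s$,
\begin{equation}\label{isop} \min\{\psi(\tau),\beta(s)\}\le8s\,\partial(\tau).\end{equation}
\end{lemma}

\begin{proof}
Fix any two edges $e$, $e'$ and a geodesic $e=e_0,\dots,e_l=e'$ with $l\le r$. Let
$\eta$ be a uniformly random element of $G$. If $\eta e\in F(\tau)$ and
$\eta e'\notin F(\tau)$, then the first of the edges $\eta e_1,\dots,\eta e_l$ not in
$F(\tau)$ has exactly one fixed end. Each of these edges is uniformly distributed in
$E$, so the probability of this event is at most $r\partial(\tau)/N$. Summing over the
$G$-invariant set of $Nv(r)$ pairs at distance at most $r$ gives the first statement.

To prove \eqref{isop}, assume that $\psi=\psi(\tau)>0$ and put
$k=\lceil2\psi/\beta(s)\rceil$. By \eqref{end}, $v(ks)\ge2\psi$. Hence every edge in
the smaller of the sets $F(\tau)$, $E\setminus F(\tau)$ is within distance $ks$ of at
least $v(ks)/2$ edges of the other set. By the first statement,
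$\psi\le2ks\,\partial(\tau)$. If $k=1$, we are done. Otherwise $k\le4\psi/\beta(s)$,
and thus $\beta(s)\le8s\,\partial(\tau)$.
\end{proof}

Say that an edge $e$ is \emph{$r$-short} for $\tau$ if $\tau e\ne e$ and
$\dist(e,\tau^ke)\le r$ for all $k\in\mathbb Z$. The next lemma uses the fact that the
source of $A$ and $B$ is the sphere.

\begin{lemma}\label{short}
Let $1\le u\le6$ and $r\ge1$. The number of pairs $(c,e)$ such that $e$ is $r$-short
for $\sigma_c^u$ is at most $48\,v(r+2)$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset X\times X$ consist of the pairs $(i,i')$ with $i\neq i'$ such that
some edge at $i$ is within distance $r$ of some edge at $i'$. This set is symmetric
and $G$-invariant, so each $i$ has the same number $k$ of partners $i'$. All edges at
the partners of $i$ are within distance $r+2$ of a given edge at $i$, whence
$kd_1\le v(r+2)$. The set $\Lambda$ corresponds to a union $W$ of components of
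$\E_{A,A}$. It has bidegree $(k,k)$ and does not contain the diagonal of
$\C\P^1\times\C\P^1$. Its intersection number with the diagonal is $2k$.

Call a cycle of $\sigma_c$ on $X$ \emph{marked} if it contains an end $i$ of an edge
which is $r$-short for $\sigma_c^u$, and $\sigma_c^ui\ne i$. Let $\ell$ be the length
of such a cycle and $z\in A^{-1}\{c\}$ the corresponding point. In local coordinates
in which $A$ has the form $\xi\mapsto\xi^\ell$, the curve $\E_{A,A}$ near $(z,z)$
consists of the lines $\xi'=\zeta^q\xi$, $q\bmod\ell$, where
$\zeta=\exp(2\pi\sqrt{-1}/\ell)$. The $q$th line lies in $W$ if and only if
$(i,\sigma_c^qi)\in\Lambda$, and this holds for all multiples $q$ of $u$ which are
non-zero modulo $\ell$. Since $\ell\nmid u$, the local intersection number of $W$ with
the diagonal at $(z,z)$ is therefore at least
$$\frac{\ell}{\gcd(\ell,u)}-1\ge\frac{\ell}{2\gcd(\ell,u)}\ge\frac{\ell}{12}.$$
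Thus the total length of the marked cycles, over all $c$, is at most $24k$. It follows
that there are at most $24kd_1\le24v(r+2)$ pairs $(c,e)$ in question for which
$\sigma_c^u$ moves the end of $e$ lying in $X$. The same holds for $Y$, and every short
edge has a moved end.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Write $\tau_c=\sigma_c^u$. Set $M=1575=15\cdot105$, fix an integer $k_0$ with
$(1+1/M)^{k_0}>3840$, and put $s_0=15M^{k_0}$.

Suppose that for some odd $s\le s_0$ either $\beta(s)=N$ or $\beta(s)>384sh$. By
\eqref{bd}, $8s\,\partial(\tau_c)\le384sh$. So in both cases \eqref{isop} gives
$\psi(\tau_c)\le8s\,\partial(\tau_c)$ for every $c$, and $\sum_c\psi(\tau_c)\le384s_0h$.
We may therefore assume that
\begin{equation}\label{slow}
\beta(s)<N\quad\text{and}\quad\beta(s)\le384sh\qquad\text{for all odd }s\le s_0 .
\end{equation}

\emph{Step 1: choice of a scale.} By \eqref{slow}, \eqref{cast}, and \eqref{b5},
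$$\beta(5M^{k_0})\le3840M^{k_0}\beta(5)<(M+1)^{k_0}\beta(5).$$
Hence there is $s=5M^k$, $0\le k<k_0$, such that
\begin{equation}\label{scale} \beta(Ms)<(M+1)\beta(s).\end{equation}
Fix this $s$ and put $L=(M-1)s/2=787s$. Since $\beta(s_0)<N$, the diameter of $E$
exceeds $Ms$. By \eqref{mid}, $\beta(Ms)\ge105\beta(15s)$. Together with \eqref{scale}
and another application of \eqref{mid}, this gives
\begin{equation}\label{sizes}
v(6s+2)\le\beta(15s)<16\beta(s),\qquad v(L)\ge\beta(785s)\ge785\beta(s).
\end{equation}

\emph{Step 2: balls of radius $L$ are close to segments.} Let $o\in E$, and let $V(o)$
be the ball of radius $L$ around $o$. By transitivity, there is a geodesic
$(e_l)_{-L\le l\le L}$ with $e_0=o$. Every $e\in V(o)$ is at distance less than $s$
from one of the $M$ edges $e_l$ with $s\mid l$. Otherwise the ball of radius $(Ms-1)/2$
around $o$ would contain $M+1$ disjoint balls of radius $(s-1)/2$, contrary to
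\eqref{scale}. Choose an index $\pi(e)$ with $\dist(e,e_{\pi(e)})<s$, taking
$\pi(o)=0$. Then for $e,e'\in V(o)$,
\begin{equation}\label{line}
\big|\dist(e,e')-|\pi(e)-\pi(e')|\big|<2s,\qquad
\big|\dist(e,o)-|\pi(e)|\big|<s .
\end{equation}

\emph{Step 3: if $\eta\in G$ fixes edges $o$ and $o'$ with $4s\le\dist(o,o')\le L$,
then $\dist(e,\eta e)<6s$ for all $e\in V(o)$.} Indeed, $\eta$ preserves $V(o)$ and the
distances to $o$ and $o'$. Put $a=\pi(e)$, $a'=\pi(\eta e)$, $b=\pi(o')$. By
\eqref{line},
$$|b|>3s,\qquad\big||a|-|a'|\big|<2s,\qquad\big||a-b|-|a'-b|\big|<4s .$$
If $aa'\ge0$, then $|a-a'|<2s$. Otherwise, by the symmetry of these inequalities, we
may assume that $b>0$ and $a'<0<a$. Then
$$4s>|a'-b|-|a-b|=\min\{a-a',\ 2b+|a'|-|a|\}.$$
The second number under the minimum exceeds $4s$, so $|a-a'|<4s$. In both cases the
claim follows from \eqref{line}.

\emph{Step 4: conclusion.} For $\tau=\tau_c$, let $F^*$ be the set of $o\in F(\tau)$ for
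which there is $o'\in F(\tau)$ with $4s\le\dist(o,o')\le L$. By \eqref{sizes},
\begin{equation}\label{few}
|V(o)\cap F(\tau)|\le v(4s)<16\beta(s)\qquad\text{for } o\in F(\tau)\setminus F^* .
\end{equation}

Assume first that $F^*$ is empty. Then by \eqref{few} and \eqref{sizes} every fixed edge
is within distance $L$ of at least $v(L)/2$ moved edges. So Lemma \ref{iso} gives
$\psi(\tau)\le|F(\tau)|\le2L\,\partial(\tau)$. By \eqref{bd}, such points $c$ contribute
at most $96Lh$ to $\sum_c\psi(\tau_c)$.

Assume now that $F^*$ is not empty. By Step 3, applied to the powers of $\tau$, for
$o\in F^*$ every edge of $V(o)$ moved by $\tau$ is $6s$-short. Put $Q=(785s+1)/2$, so
that $2Q\le L$. We claim that every edge is at distance less than $Q$ from $F^*$. If
not, there is an edge $e$ at distance exactly $Q$ from $F^*$. The ball $V'$ of radius
$Q-1$ around $e$ has $\beta(785s)\ge785\beta(s)$ elements. It misses $F^*$ and has
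diameter at most $L$, so by \eqref{few} it contains fewer than $16\beta(s)$ fixed edges.
It also lies in $V(o)$ for some $o\in F^*$, so by Lemma \ref{short} and \eqref{sizes} it
contains fewer than $768\beta(s)$ moved edges. Since $16+768<785$, this is a
contradiction.

Thus for such $c$ \emph{all} edges moved by $\tau_c$ are $6s$-short. By
Lemma \ref{short}, these points $c$ together contribute at most $768\beta(s)$ to
$\sum_c\psi(\tau_c)$, and $\beta(s)\le384sh$ by \eqref{slow}. Since $s$ and $L$ are
bounded by absolute constants, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Since
\begin{equation}\label{Delta}
N\delta(A,B)=\min_{\chi(\O)\ge0}\big(d_1\delta(A,\O)+d_2\delta(B,\O)\big),
\end{equation}
the upper bound follows from Lemma \ref{gen}. It remains to show that
$N\delta(A,B)\le Kh$.

For $c\in\C\P^1$, let $\nu'(c)$ be the least $u\le6$ such that $\sigma_c^u$ fixes more
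than half of the edges, and let $\nu'(c)=7$ if there is no such $u$. This defines an
orbifold $\O'$. An edge with $\ell_c(e)<\nu'(c)$ belongs to $F(\sigma_c^u)$ for some
$u<\nu'(c)$, and for such $u$ we have $|F(\sigma_c^u)|=\psi(\sigma_c^u)$. By
Proposition \ref{key}, there are at most $6K_0h$ pairs $(c,e)$ with $\ell_c(e)<\nu'(c)$.
Therefore, \eqref{rh1} implies that
$$2g-2+2N\ge N\sum_c\Big(1-\frac1{\nu'(c)}\Big)-6K_0h,$$
whence $-N\chi(\O')\le(6K_0+2)h$.

If $\chi(\O')<0$, then $\chi(\O')\le-1/42$ by the classical Hurwitz estimate. In this
case
$$N\delta(A,B)<4N\le168(6K_0+2)h .$$

If $\chi(\O')\ge0$, let $\O$ be the admissible orbifold obtained from $\O'$ by replacing
the value $7$ by $\infty$. Let $c$ be a point with $\nu(c)=u<\infty$. Its contribution
to $\delta(A,\O)$ is at most the number of vertices in $X$ moved by $\sigma_c^u$. Hence
its contribution to $d_1\delta(A,\O)$ is at most the number of moved edges, which equals
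$\psi(\sigma_c^u)$. The same is true for $B$. By \eqref{Delta} and
Proposition \ref{key},
$$N\delta(A,B)\le2\sum_{u=1}^6\sum_c\psi(\sigma_c^u)\le12K_0h .$$
Thus the theorem holds with $K=168(6K_0+2)$. \qed

\section{Proof of Theorem \ref{t2}}

In this section we consider sequences of triples $(A,B,Z)$, omitting the index. The
symbols $O$ and $o$ refer to such a sequence, and we pass to subsequences freely. We
start with the case of two cusps.

\begin{lemma}\label{two}
Let $\O$ have cusps at $0$ and $\infty$ and no other ramified points. Consider a
sequence of triples $(A,B,Z)$, with $Z$ not necessarily essential, such that
$\min\{d_1,d_2\}\to\infty$, $g=o(d_1+d_2)$, and the numbers $\kappa(A)$, $\kappa(B)$ are
bounded and at least $3$. Then, along a subsequence, $\kappa(A)=\kappa(B)=3$, and $A$
and $B$ have the same orders of zeros and the same orders of poles.
\end{lemma}

\begin{proof}
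If the orders of all zeros and poles of $A$ and $B$ are divisible by $k$, then
$A=A_1^k$, $B=B_1^k$, and $Z$ is a component of $\E_{A_1,\zeta B_1}$ for some root of
unity $\zeta$. So we may assume that the greatest common divisor of all these orders is
$1$. We may also assume that $n\le m$, that is, $d_2\le d_1$. Note that
$n\ge d_2\to\infty$. By Lemma \ref{one}, $\delta(A,\O)=\kappa(A)-2$ and $S(A)=O(1)$, and
similarly for $B$. Thus Lemma \ref{gen} gives
\begin{equation}\label{kz}
\kappa(Z)=d_1(\kappa(A)-2)+d_2(\kappa(B)-2)+o(d_1).
\end{equation}

We first show that $Z$ receives its proportional share of the branches of $\E_{A,B}$
over the cusps. Consider the boundedly many points $(z,w)$ with
$A(z)=B(w)\in\{0,\infty\}$. For such a point write $a=\deg_zA$, $b=\deg_wB$,
$q=\gcd(a,b)$, $a'=a/q$, $b'=b/q$. In suitable local coordinates $\E_{A,B}$ consists of
the $q$ branches $\xi^{a'}=\zeta\eta^{b'}$, $\zeta^q=1$. On each of them $x$, $y$, $t$
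have local degrees $b'$, $a'$, $ab/q$. Let $r=\theta q$ of these branches belong to $Z$.
Summing over the points $(z,w)$, we have
$$\sum ab=2nm,\qquad\sum\theta ab=2N,\qquad\sum\theta q=\kappa(Z).$$
Twice the delta invariant of the singularity of $Z$ at $(z,w)$ equals
$$r(r-1)a'b'+r(a'-1)(b'-1)\ge\theta^2ab-ra'-rb'\ge\theta^2ab-d_2-d_1 .$$
The sum of the delta invariants is at most the arithmetic genus $(d_1-1)(d_2-1)$. Hence
$\sum\theta^2ab\le2d_1d_2+O(d_1)$. For $\lambda=d_1/m=d_2/n$ this yields
$$\sum(\theta-\lambda)^2ab=\sum\theta^2ab-2d_1d_2=O(d_1).$$
Since $q^2\le ab$, it follows that $\kappa(Z)=\lambda\sum q+O(\sqrt{d_1})$. Dividing
\eqref{kz} by $\lambda$, we get
$$\sum q=m(\kappa(A)-2)+n(\kappa(B)-2)+o(m).$$
For a zero or pole $w$ of $B$ of order $b$, define its \emph{cost} by
$$\Omega(w)=\sum_{z:\ A(z)=B(w)}\big(\deg_zA-\gcd(\deg_zA,b)\big)\ge0 .$$
Then $\sum_w\Omega(w)=n\kappa(B)-\sum q$, so that
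\begin{equation}\label{cost} \sum_w\Omega(w)=2n-m(\kappa(A)-2)+o(m).\end{equation}
In particular, $m=O(n)$, and we may assume that $\kappa(A)$ is constantly $3$ or
constantly $4$.

Passing to a subsequence, we may label the zeros and poles of $A$ and $B$ consistently,
and assume that each of their orders, and the greatest common divisor of any two of
them, is either \emph{small}, that is $o(n)$, or \emph{large}, that is at least a fixed
positive multiple of $n$. If two orders have a large greatest common divisor, then their
ratio takes finitely many values. Call an order \emph{commensurable} if its ratio to $n$
takes finitely many values. Not all the orders are commensurable. Otherwise, for some
fixed integer $Q\ge1$, the number $n$ would divide $Q$ times each order, and hence would
divide $Q$.

Suppose that $\kappa(A)=4$. By \eqref{cost}, $m=n+o(n)$ and all costs are $o(n)$. Hence a
large order $a$ of $A$ divides all orders of $B$ over the same cusp. In particular
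$a\mid m$, and $a/m$ takes finitely many values. Over each cusp the sum of the large
orders of $A$ is $m+o(m)$, so it eventually equals $m$. Since $n\le m$, we conclude that
$n=m$ and all orders of $A$ are large. But then all orders of $A$ and $B$ are
commensurable, which is impossible.

Thus $\kappa(A)=3$. Replacing $A,B$ by $1/A,1/B$ if necessary, we may assume that $A$ has
one pole, of order $n$, and two zeros, of orders $a_1\ge a_2$. The total cost is
\begin{equation}\label{cost3} 2n-m+o(n)\le n+o(n).\end{equation}
Call a zero or pole $w$ of $B$ \emph{free} if all greatest common divisors in the
definition of $\Omega(w)$ are small. A free point costs $n+o(n)$, so there is at most
one.

The number $\gcd(a_1,a_2)$ is small. Otherwise $a_1$ and $a_2$ would be commensurable,
and hence so would be the orders of all non-free points. The order of a free point would
be commensurable too, since $B$ has as many zeros as poles, counted with multiplicities.
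Now for a zero $w$ of $B$ of order $b$ we have
$$\gcd(a_1,b)\gcd(a_2,b)\le b\gcd(a_1,a_2)=o(n^2).$$
Therefore, if $w$ is not free, then $\gcd(a_k,b)$ is large for exactly one
$k\in\{1,2\}$, which we call the \emph{type} of $w$, and
\begin{equation}\label{type}
\Omega(w)=\big(a_k-\gcd(a_k,b)\big)+a_{3-k}+o(n).
\end{equation}

Assume that there is a free point. By \eqref{cost3}, $m=n+o(n)$ and all other points
cost $o(n)$. So the order of a non-free pole is divisible by $n$. If a non-free zero
exists, then by \eqref{type} it has type $1$, the number $a_2$ is small, and the order of
this zero is divisible by $a_1=n+o(n)$. Since $m=n+o(n)$, there is at most one non-free
pole, of order $n$, and at most one non-free zero, of order $a_1$. As $\kappa(B)\ge3$,
both exist. The free point is then a zero of order $n-a_1=a_2$, as required.

Assume finally that there are no free points. We may suppose that $b/n$ is constant for
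the order $b$ of each pole of $B$, and that $b/a_k$ is constant for the order $b$ of each
zero of type $k$. Adding up the orders of the poles and of the zeros of each type, we get
$$m=\alpha(a_1+a_2)=\alpha_1a_1+\alpha_2a_2$$
with constant rational $\alpha\ge1$, $\alpha_1$, $\alpha_2$. The ratio $a_1/a_2$ is not
constant, because $\gcd(a_1,a_2)$ is small. Hence $\alpha_1=\alpha_2=\alpha$. In
particular, both types occur, so $a_1$ and $a_2$ are large. By \eqref{type}, two zeros of
different types together cost at least $n+o(n)$, and any further zero would have a large
cost. Now \eqref{cost3} shows that $\alpha=1$, that $B$ has exactly two zeros, and that
the poles cost $o(n)$. Thus the zeros have orders $a_1$ and $a_2$. The order of each pole
is divisible by $n=m$, so there is only one pole.
\end{proof}

Suppose now that Theorem \ref{t2} is false. Then there is a sequence of triples
$(A,B,Z)$ with $A$, $B$ non-special and not of the form \eqref{exc}, and with $Z$
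essential, such that $\min\{d_1,d_2\}\to\infty$ and $g=o(N\delta(A,B))$. We may assume
that $d_2\le d_1$. By Theorem \ref{t1},
$$N\delta(A,B)=O(d_1),\qquad g=o(d_1).$$
Let $\O$ be an admissible orbifold attaining the minimum in \eqref{Delta}, and write
$\delta_A=\delta(A,\O)$, $\delta_B=\delta(B,\O)$. Then
$$1/6\le\delta_A=O(1),\qquad1/6\le\delta_B=O(d_1/d_2).$$
Since $n\to\infty$ and $\chi(\O)\in\frac1{60}\mathbb Z$, equality \eqref{rh3} shows that
eventually $\chi(\O)=0$. Moreover, $S(A)S(B)=O(d_1/d_2)=o(d_1)$ by Lemma \ref{one}. Thus
Lemma \ref{gen} gives
\begin{equation}\label{kz2} \kappa(Z)=d_1\delta_A+d_2\delta_B+o(d_1).\end{equation}
In particular, $\O$ has a cusp, so its signature is $(\infty,\infty)$ or $(2,2,\infty)$.
Clearly, $\kappa(Z)\le d_2\kappa(B)$ and $\kappa(Z)\le d_1\kappa(A)$. By \eqref{rh3} and
\eqref{kz2}, these inequalities mean that
$$d_1\delta_A\le d_2(2-\rho(B))+o(d_1),\qquad d_2\delta_B\le d_1(2-\rho(A))+o(d_1).$$
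The first one implies that $d_1=O(d_2)$ and $\rho(B)<2$, and then the second one implies
that $\rho(A)<2$. It follows that $\delta_B$, $S(A)$, $S(B)$, $\kappa(A)$, $\kappa(B)$ are
all bounded.

If the signature is $(\infty,\infty)$, place the cusps at $0$ and $\infty$. Then
$\kappa(A)=\delta_A+2$ and $\kappa(B)=\delta_B+2$ exceed $2$, so Lemma \ref{two} applies.
It shows that $A$ and $B$ have the form \eqref{exc} for some $a,b\ge1$. For $k=\gcd(a,b)$
a $k$th root of $\mu(t)$ lies in $\C(x)\cap\C(y)$. Hence $k=1$, contrary to the choice of
the sequence.

If the signature is $(2,2,\infty)$, we may assume that $\nu(\pm1)=2$ and
$\nu(\infty)=\infty$. Then $2\rho(A)$ is the number of points over $\pm1$ where $A$ has odd
local degree. This number is even and less than $4$, so it equals $0$ or $2$, and the same
holds for $B$. Adjoin to $\C(x,y)$ a root $t'$ of the equation $t'+1/t'=2t$. The extension
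$\C(x,t')/\C(x)$ has degree $k_A\le2$ and is ramified at exactly $2\rho(A)\le2$ points.
Hence $\C(x,t')=\C(x')$ is a rational field, and $t'=A'(x')$ for a rational function $A'$.
Define $k_B$, $y'$, $B'$ similarly.

The field $\C(x,y,t')$ is the function field of a component $Z'$ of $\E_{A',B'}$, whose
degrees are at least $d_1/2$ and $d_2/2$. The map $\widetilde Z'\to\widetilde Z$ has degree
at most two. It can branch only at points over $\pm1$ where the local degrees of both $A$
and $B$ are odd, and there are at most $S(A)S(B)$ such points. So the genus of $Z'$ is
$o(d_1)$. The function $A'$ has $k_A\kappa(A)$ distinct zeros and poles, where
$\kappa(A)=\delta_A+2-\rho(A)$. If $k_A=1$, then $\rho(A)=0$ and this number is at least
$3$. If $k_A=2$, then $\kappa(A)\ge2$ and it is at least $4$. The same holds for $B'$. By
Lemma \ref{two}, both numbers equal $3$ along a subsequence, so $k_A=k_B=1$. But then
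$t'\in\C(x)\cap\C(y)$, although $Z$ is essential. This contradiction proves the theorem.
\qed

\section{Proof of Theorem \ref{t3}}

By \eqref{Delta} and Theorem \ref{t1},
\begin{equation}\label{last} d_1\delta(A)\le N\delta(A,B)\le K(g+d_1+d_2).\end{equation}
Together with \eqref{cast}, this gives $\delta(A)\le2Kd_2$.

Recall the Castelnuovo--Severi inequality (\cite[Theorem 3.11.3]{st}): if a function field
of genus $g$ is the compositum of subfields of genera $g_1$, $g_2$ and indices $k_1$,
$k_2$, then $g\le k_1g_1+k_2g_2+(k_1-1)(k_2-1)$. Let $\varphi$ be a function on
$\widetilde Z$ whose degree $\gamma$ is the gonality, and consider the subfields
$\C(x,\varphi)$ and $\C(y,\varphi)$ of $\C(x,y)$. Their indices $k_l$ divide $d_l$ and
$\gamma$, and their genera satisfy $g_l\le(d_l/k_l)(\gamma/k_l)$ by the same inequality.
Therefore,
$$g\le\frac{d_1\gamma}{k_1}+d_2\gamma+\Big(1-\frac1{k_1}\Big)k_1k_2\le\gamma(d_1+d_2),$$
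since $k_1k_2\le d_1\gamma$. If $n\le m$, then $d_2\le d_1$, and \eqref{last} gives
$\delta(A)\le2K(\gamma+1)\le4K\gamma$.

Finally, enlarging $k$, we may assume that $\widetilde Z$ is defined over $k$ and has a
$k$-point, since this does not increase the degrees of points. By the theorem of Frey
\cite{fr}, if such a curve has infinitely many points of degree at most $r$ over $k$, then
its gonality is at most $2r$. This proves the last statement. \qed

\section{Examples}

For polynomials $A$ and $B$, Theorem \ref{t1} takes an elementary form. Denote by $r(P)$ the
number of distinct roots of a polynomial $P$, and by $r'(P)$ the number of its roots of odd
multiplicity. Let $R$ be the least of the numbers
$$d_1r(A-c)+d_2r(B-c),\qquad d_1r'\big((A-c)(A-c')\big)+d_2r'\big((B-c)(B-c')\big),$$
where $c\ne c'$ run over $\C$. Then \emph{for every essential factor of $A(x)-B(y)$ the
ratio of $g+d_1+d_2$ to $R$ lies between two positive absolute constants.} Indeed, by
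\eqref{rh3}, the defect of $A$ equals $r(A-c)-1$ for the orbifold with cusps $c$ and
$\infty$, and equals $\frac12r'((A-c)(A-c'))-1$ for the orbifold with $\nu(c)=\nu(c')=2$,
$\nu(\infty)=\infty$. Thus $T=N\delta(A,B)+d_1+d_2$ is at most $R$. Conversely, take an
admissible orbifold attaining the minimum in \eqref{Delta}. If $\infty$ is its cusp, then it
can be enlarged to one of the above orbifolds without increasing the defects, so $R\le2T$.
Otherwise $\delta(A,\O)\ge n/6-1$, so $R\le2N\le12T$.

Large defects are typical. An orbifold with $\chi(\O)\ge0$ has at most four ramified points,
so $\delta(A)\ge2n-6$ if $A$ has $2n-2$ distinct critical values. Further, the function
$\omega$ from the proof of Lemma \ref{gen} satisfies $\omega(ab)\ge\omega(a)$, which implies
that $\delta(U\circ V)\ge\delta(U)\deg V$. Hence if $A$ has a non-special left factor $U$,
for instance if $A$ is an iterate of $U$, then $\delta(A)\ge n/(6\deg U)$. For such $A$ and
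arbitrary $B$, the curve $\E_{A,B}$ has at most $12K\deg U$ essential components, and each of
them satisfies
$$g+d_1+d_2\ge\frac{d_1d_2}{6K\deg U}\,.$$

Finally, the exceptions in Theorem \ref{t2} do occur. Let $A=z^a(1-z)^b$ and $B=cA$, where
$\gcd(a,b)=1$ and $n=a+b\ge5$. The orbifold $\O^A$ has signature $(2,ab,n)$, so
$\chi(\O^A)<0$ and the functions $A$, $B$ are not special. For $\alpha^a=c$, the formulas
$$y=\frac{1-z^a}{1-\alpha z^{n}},\qquad x=\alpha z^by$$
give $1-x=z^{-a}(1-y)$. Hence they parametrize birationally a component of $\E_{A,B}$ of
genus zero. Its degrees are $d_1=d_2\ge n-1$, and it is essential because $d_2>n/2$.

\end{document}
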